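\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\C{\mathbb{C}}
\def\SL{\mathrm{SL}}\def\GL{\mathrm{GL}}
\def\G{\Gamma}\def\SS{\Sigma}\def\ss{\sigma}\def\g{\gamma}\def\om{\omega}
\def\M{\mathcal{M}}\def\T{\mathcal{T}}\def\K{\mathcal{K}}\def\LL{\mathcal{L}}
\def\wc{\widetilde{\chi}}\def\aa{\mathfrak{a}}\def\vp{\varphi}\def\hG{\widehat{G}}
\def\tr{\operatorname{Tr}}\def\sgn{\operatorname{sgn}}\def\pr{\operatorname{pr}}
\def\stab{\operatorname{Stab}}
\def\le{\leqslant}\def\ge{\geqslant}
\def\sm#1#2#3#4{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[A closed trace formula for Hecke operators]{A closed trace formula for Hecke operators\\ on finite index subgroups of the modular group}
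\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula in class numbers for the trace of any double coset operator on cusp forms of weight $k\ge2$ for any congruence subgroup of $\SL_2(\Z)$. This removes the hypotheses under which Popa obtained such formulas. The same formula holds for a noncongruence subgroup of level $N$ whenever the determinant $n$ of the primitive double coset does not divide $N^2$, hence for all but finitely many primitive double cosets. It can fail whenever $N^2/n$ is an integer larger than $25$. The proof extends the theorem of Serre, Thompson and Berger on Atkin's conjecture to all $n\nmid N^2$. As an application we compute the trace of a Hecke operator of any index composed with an Atkin--Lehner operator, for $\G_0(N)$ with Nebentypus and for $\G_1(N)$.
\end{abstract}

\maketitle

\section{Introduction}

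In \cite{P1,P2}, Popa wrote the trace of a double coset operator $[\SS]$, for a finite index subgroup $\G$ of $\G_1=\SL_2(\Z)$, as a sum over conjugacy classes, and he turned this sum into a formula in class numbers. On cusp forms his class number formula needs three hypotheses:
\begin{itemize}
\item $|\G\backslash\SS|=|\G_1\backslash\G_1\SS|$;
\item the data are stable under conjugation by an involution of determinant $-1$;
\item $\G$ is a congruence subgroup, and a certain character sum over $\G\backslash\G_1$ depends only on the trace and determinant of a matrix and on the content of its quadratic form \cite[Assumption 2.1]{P2}.
\end{itemize}
This character sum, and a sum over cusps, must then be evaluated group by group. In \cite{P2} this leads to formulas for $\G_0(N)$ and $\G_1(N)$.

We prove a single formula (Theorem~\ref{T2}) which needs none of these hypotheses, and in which the sums over conjugacy classes and cusps are already evaluated. Here is a special case. Let $\ss$ be a primitive integral matrix of determinant $n>0$ and trace $t_\ss$, which is not scalar modulo any prime dividing $N$. For $\G=\G(N)$ and $k>2$, the traces on modular forms and on anti-holomorphic cusp forms add up to
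\begin{multline*}
\tr\big([\G\ss\G],M_k(\G)+S_k^c(\G)\big)\\
=-N\prod_{p|N}\Big(1-\frac1p\Big(\frac{t_\ss^2-4n}{p}\Big)\Big)
\sum_{t\equiv t_\ss\ (N)}p_{k-2}(t,n)\sum_{d|nN}\mu(d)H\Big(\frac{4n-t^2}{d^2}\Big).
\end{multline*}
Here $p_{k-2}$ is the Gegenbauer polynomial, $H$ is Zagier's extension of the Kronecker--Hurwitz class number, and $n$ need not be coprime to $N$. On cusp forms alone there is a further term, which the symmetry hypothesis of \cite{P2} suppresses. It is a sum over the imaginary quadratic fields whose discriminant divides $N$.

It is natural to ask for such a formula for every finite index subgroup and every double coset. This is false, but it is true with finitely many exceptions for each group. If $\G$ contains all conjugates of $\sm1N01$ and $n\nmid N^2$, we show that $\G\ss\G$ is cut out from the primitive matrices of determinant $n$ by congruences modulo $N$, even when $\G$ is not a congruence subgroup. The class number formula therefore applies. There are counterexamples for every $n|N^2$ with $N^2/n>25$ (Theorem~\ref{T3}). It also follows that, for a noncongruence group, the first hypothesis above holds for only finitely many primitive double cosets.

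As a sum over conjugacy classes, the trace formula for Fuchsian groups is classical \cite{E,Sh,O,Mi}. For $\G_0(N)$, traces involving Atkin--Lehner operators were computed with trivial character in \cite{Y,SZ} for index coprime to the level, in \cite{P2} for any index, and in \cite{A} on newforms. The Fricke operator with a quadratic character is treated in \cite{ZZ}. Class number formulas for other families of groups are given in \cite{KP,K} and by Jones \cite{J}, whose work is the closest to the congruence case of Theorem~\ref{T2}. He takes $n$ to be a nonsquare coprime to $N$, keeps the symmetry hypothesis, and states the result in terms of class numbers refined by conjugacy classes modulo $N$. The term coming from imaginary quadratic fields was discovered by Hecke \cite{H} for $n=1$ and prime level, and it is explained adelically by Labesse and Langlands \cite{LL}. Our contribution in the congruence case is the closed evaluation of all terms, for all $N$ and $\ss$.

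For noncongruence groups, Atkin conjectured that $T_p$ factors through the congruence closure. This was proved by Serre and Thompson \cite{T} and by Berger \cite{B} for primes $p$ away from the level; see also \cite[\S4]{CDT}. We take from Serre the use of the congruence subgroup property of $\SL_2(\Z[1/p])$. To reach the primes dividing the level, we apply it to the centralizer of a finite quotient of the congruence kernel.

Section~\ref{s2} states the results. Section~\ref{s3} proves the general trace formula in the form we need, and Section~\ref{s4} deals with double cosets. The class number formulas are derived in Section~\ref{s5}.

\section{Statement of results}\label{s2}

We use the conventions of \cite{P2}. Let $\G\subset\SL_2(\R)$ be discrete of finite covolume, let $\chi$ be a character of $\G$ of finite order, and let $k\ge2$. Let $\SS$ be a finite union of double cosets in the commensurator of $\G$ in $\GL_2^+(\R)$. Let $\wc$ be a function on $\SS$ with $\wc(\g M\g')=\chi(\g\g')^{-1}\wc(M)$ for $\g,\g'\in\G$. For $M=\sm abcd$ put $j(M,z)=cz+d$ and $f|_kM(z)=j(M,z)^{-k}f(Mz)$. Forms in $S_k(\G,\chi)$ satisfy $f|_k\g=\chi(\g)f$. We set
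\[
f|[\SS]=\sum_{M\in\G\backslash\SS}(\det M)^{k-1}\wc(M)\,f|_kM,\qquad
\delta(\SS)=\delta_{k,2}\,\delta_{\chi,\mathbf 1}\sum_{M\in\G\backslash\SS}\wc(M).
\]
We write $T=\sm1101$, and a subscript $\aa$ denotes the stabilizer of a cusp $\aa$.

\subsection{The general formula on cusp forms}

By Selberg's lemma and reduction modulo a suitable ideal, $\G$ has a normal subgroup $\G'\subset\ker\chi$ of finite index with no torsion and no element of trace $-2$. Fix one. For each cusp $\aa$ choose $g_\aa\in\SL_2(\R)$ with $g_\aa\G'_\aa g_\aa^{-1}=\langle T\rangle$. If $M\in\SS_\aa$ and $g_\aa Mg_\aa^{-1}=\sm ab0d$, put
\[
\theta_\aa(M)=\frac{a^{k-1}}{d}\cdot
\begin{cases}
1&\text{if }|a|<|d|,\\
\frac12-\frac i2\cot(\pi b/d)&\text{if }a=d,\\
0&\text{if }|a|>|d|,
\end{cases}
\]
where the cotangent is read as $0$ at its poles. If $M$ is elliptic with fixed point $z$ in the upper half-plane $\mathcal H$, put $\lambda_M=j(M,z)$.

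\begin{thm}\label{T1}
With $M$ running over the elliptic $\G$-conjugacy classes in $\SS$ in the second sum, and $\aa$ over the cusps modulo $\G$ in the third, we have
\begin{equation}\label{gen}
\begin{split}
\tr([\SS],S_k(\G,\chi))={}&\frac{(k-1)\operatorname{vol}(\G\backslash\mathcal H)}{4\pi\,|\G\cap\{\pm1\}|}\sum_{aI\in\SS}a^{k-2}\wc(aI)
+\sum_{M}\frac{\wc(M)}{|\stab_\G M|}\cdot\frac{\overline\lambda_M^{\,k-1}}{\lambda_M-\overline\lambda_M}\\
&-\sum_\aa\frac1{[\G_\aa:\G'_\aa]}\sum_{M\in\G'_\aa\backslash\SS_\aa}\wc(M)\theta_\aa(M)+\delta(\SS).
\end{split}
\end{equation}
\end{thm}

This is a version of the formulas in \cite{E,Sh,O,Mi}, and we claim no novelty for it. It takes the place of \cite[Theorem 2]{P2} as our starting point. We include a proof because the signs of the terms which cancel under the symmetry hypothesis matter here.

\subsection{A closed formula in terms of class numbers}

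Define $p_w(t,n)$ by $(1-tx+nx^2)^{-1}=\sum_w p_w(t,n)x^w$. For $\Delta>0$, let $H(\Delta)$ be the Kronecker--Hurwitz class number of positive definite forms of discriminant $-\Delta$. Following Zagier, set $H(0)=-1/12$ and $H(-F^2)=-F/2$ for integers $F>0$, and let $H$ vanish at all other negative or nonintegral arguments.

The letter $D$ denotes $1$ or a fundamental discriminant. We write $\psi_D=\big(\frac D\cdot\big)$, and $\sqrt D=i\sqrt{|D|}$ if $D<0$. For $m\ge1$ and $F\in\Z$ put
\[
H_m(\Delta)=\sum_{d|m}\mu(d)H\Big(\frac{\Delta}{d^2}\Big),\qquad
E_{m,D}(F)=\prod_{p|(m,F)}\Big(1-\frac{\psi_D(p)}p\Big).
\]

Let $\M_n$ be the set of integral matrices of determinant $n\ge1$, and let $\M_n^*$ be the subset of primitive ones. Every double coset in the commensurator of a finite index subgroup of $\G_1$ is a positive scalar multiple of one contained in some $\M_n^*$. To $M=\sm abcd$ we attach the form $Q_M=cx^2+(d-a)xy-by^2$ and its content $G_M=\gcd(c,d-a,b)$.

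Fix $N\ge1$. Let $\ss\in\M_n$ have trace $t_\ss$, and suppose it is nonzero modulo each prime factor of $N$. Put
\[
u=(G_\ss,N),\qquad N'=\frac Nu,\qquad
\om(\ss)=\frac1{N'^2}\prod_{p|N'}\frac{1-\epsilon_p/p}{1-p^{-2}},\qquad
\epsilon_p=\Big(\frac{(t_\ss^2-4n)/u^2}{p}\Big),
\]
where $\epsilon_p$ is a Kronecker symbol. Let $r_\ss$ be any value of $Q_\ss/u$ coprime to $N'$. For $m=nN'$ or $m=N'$, define $\T(\ss;m)$ by
\begin{equation}\label{defT}
\begin{split}
\frac{\T(\ss;m)}{\om(\ss)}={}&-\frac12\sum_{\substack{t^2\le4n\\ t\equiv t_\ss\ (Nu)}}p_{k-2}(t,n)\,H_m\Big(\frac{4n-t^2}{u^2}\Big)\\
&-\frac1{4u}\sum_{\substack{ad=n\\ a+d\equiv t_\ss\ (Nu)}}\sgn(a)^k\min(|a|,|d|)^{k-1}E_{m,1}\Big(\frac{a-d}u\Big)\\
&+\frac1{2u}\sum_{\substack{D<0\\ D|N'}}\frac{\psi_D(r_\ss)H(|D|)}{\sqrt D}
\sum_{\substack{t^2-Du^2F^2=4n\\ t\equiv t_\ss\ (Nu)}}\Big(\frac{t+uF\sqrt D}2\Big)^{k-1}E_{m,D}(F).
\end{split}
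\end{equation}
The variables $t,a,d,F$ range over $\Z$. We shall see that $u|a-d$ in the second line, and that the third line does not depend on the choice of $r_\ss$.

We say that a subgroup of $\G_1$ \emph{has level dividing $N$} if it contains every $\G_1$-conjugate of $T^N$. Each finite index subgroup has this property for some $N$. The following is our main result.

\begin{thm}\label{T2}
Let $\G\subset\G_1$ have finite index, let $\chi$ have finite order, let $k\ge2$, and let $\SS\subset\M_n^*$ be any union of double cosets. Suppose that either
\begin{enumerate}
\item[(i)] $\ker\chi\supset\G(N)$, or
\item[(ii)] $\ker\chi$ has level dividing $N$, and $n\nmid N^2$.
\end{enumerate}
Then $\wc(\ss)$ depends only on $\ss$ modulo $N$, and
\begin{equation}\label{main}
\tr([\SS],S_k(\G,\chi))=[\G_1:\G]\sum_{\ss\in\SS\bmod N}\wc(\ss)\,\T(\ss;m)+\delta(\SS),
\end{equation}
where $m=nN'$ and $\ss$ runs over representatives in $\SS$ of its residue classes modulo $N$.

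Under \emph{(i)}, formula \eqref{main} also holds with $m=N'$ for sets $\SS\subset\M_n$ such that membership in $\SS$ and the function $\wc$ depend only on the class modulo $N$, provided no element of $\SS$ vanishes modulo a prime factor of $N$.
\end{thm}

The last assertion is convenient for the operators $T_n$, which involve imprimitive matrices. For a single double coset of $\G(N)$, the sum in \eqref{main} has one term.

\begin{example*}
Let $\G=\G(6)$, $k=2$ and $\ss=\sm1107$. Then $u=1$, $m=42$ and $[\G_1:\G]\,\om(\ss)=6$. The trace is
\[
6\Big(-\frac32-\frac16+\frac1{\sqrt{-3}}\Big)+8=-4e^{\pi i/3}.
\]
This agrees with the action on the generator $\eta(z)^4=q^{1/6}-4q^{7/6}+\cdots$ of $S_2(\G(6))$.
\end{example*}

Case (ii) rests on part (a) of the next theorem. Part (b) shows that the condition $n\nmid N^2$ is close to optimal.

\begin{thm}\label{T3}
\emph{(a)} Let $\G\subset\G_1$ have finite index and level dividing $N$. If $n\nmid N^2$, then for every $\ss\in\M_n^*$
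\begin{equation}\label{dc}
\G\ss\G\supset\{M\in\M_n^*\;:\;M\equiv\ss\pmod N\}.
\end{equation}

\emph{(b)} Suppose that $n|N^2$ and that $X_0(N^2/n)$ has positive genus, as it does when $N^2/n>25$. Then there is a finite index subgroup $\G$ of level dividing $N$ for which \eqref{dc} fails for every $\ss\in\M_n^*$. For this group and $\chi=\mathbf1$, formula \eqref{main} fails for some $k$ and some double coset in $\M_n^*$.
\end{thm}

We do not decide the remaining noncongruence cases, in which $N^2/n$ is one of the fifteen integers for which $X_0(N^2/n)$ has genus zero. For the finitely many primitive double cosets with $n|N^2$, the trace is still given by Theorem~\ref{T1}.

\subsection{Hecke and Atkin--Lehner operators on $\G_0(N)$ and $\G_1(N)$}

Let $N=\ell\ell'$ with $(\ell,\ell')=1$. Factor a character modulo $N$ as $\chi=\chi_\ell\chi'$, with moduli $\ell$ and $\ell'$, and view it as a character of $\G_0(N)$ through the lower right entry. Choose integers $x,z$ with $\ell x-\ell'z=1$, and put
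\[
w_\ell=\sm{\ell x}1{Nz}\ell,\qquad W_\ell f=\ell^{k/2}f|_kw_\ell .
\]
The operator $W_\ell$ maps $S_k(N,\chi):=S_k(\G_0(N),\chi)$ to $S_k(N,\overline\chi_\ell\chi')$. So it preserves $S_k(N,\chi)$ when $\chi_\ell^2=\mathbf1$, that is, when $\chi_\ell$ is induced by $\psi_D$ for some $D|\ell$.

Let $\vp_1(N)=[\G_1:\G_0(N)]$. If $u|\ell'$ and $(t^2-4\ell n)/u^2$ is an integer congruent to $0$ or $1$ modulo $4$, let
\[
B(u,t)=\frac{\vp_1(\ell')}{\vp_1(\ell'/u)}\sum_{\substack{\alpha\in(\Z/\ell'\Z)^\times\\ \alpha^2-t\alpha+\ell n\equiv0\ (\ell'u)}}\chi'(\alpha),
\]
and let $B(u,t)=0$ otherwise. This is Oesterl\'e's function, written $B_{\ell',\chi'}(u,t,\ell n)$ in \cite{P2}. Put
\[
\Psi_D(t,F)=\sum_{u|(\ell',F)}\frac{\psi_D(u)}u\,B(u,t)\,E_{N/u,D}(F/u).
\]

\begin{thm}\label{T4}
Let $k\ge2$ and $\chi(-1)=(-1)^k$, and let $\chi_\ell$ be induced by $\psi_D$. For any $n\ge1$ put $\tau=\ell^{k/2-1}\tr(T_n\circ W_\ell,S_k(N,\chi))$. If $D=1$, then
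\[
\begin{split}
\tau={}&-\frac12\sum_{\substack{t^2\le4\ell n\\ \ell|t}}p_{k-2}(t,\ell n)\sum_{u|\ell'}B(u,t)H_{N/u}\Big(\frac{4\ell n-t^2}{u^2}\Big)\\
&-\frac12\sum_{\substack{ad=\ell n,\ a>0\\ \ell|a+d}}\min(a,d)^{k-1}\Psi_1(a+d,a-d)
+\delta_{k,2}\delta_{\chi,\mathbf1}\sum_{\substack{d|n\\(d,N)=1}}\frac nd .
\end{split}
\]
If $D>1$, then $\tau=0$. If $D<0$, then
\[
\tau=-\frac{H(|D|)}{2\sqrt D}\sum_{\substack{t^2-DF^2=4\ell n\\ \ell|t}}\Big(\frac{t+F\sqrt D}2\Big)^{k-1}\Psi_D(t,F).
\]
The trace of $T_n\circ W_\ell$ on $S_k(\G_1(N))$ is the sum of these traces over all $\chi$ with $\chi_\ell^2=\mathbf1$ and $\chi(-1)=(-1)^k$.
\end{thm}

The cuspidal traces in Theorems 3 and 5 of \cite{P2} are the case $\ell=1$, and Theorem 4 of \cite{P2} is the case $\chi=\mathbf1$.

\begin{example*}
For $N=\ell=n=7$, $k=3$ and $D=-7$, only $(t,F)=(\pm14,0)$ contribute, and the trace is $7i$. Indeed $\eta(z)^3\eta(7z)^3$ has eigenvalue $-7$ under $T_7$ and $-i$ under $W_7$.
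\end{example*}

\subsection{Applications}

Zagier observed in level one that the formula simplifies when the traces on $M_k$ and on the space $S_k^c$ of anti-holomorphic cusp forms are added. In \cite{P2} this was extended under the hypotheses listed in the introduction. They are not needed.

\begin{cor}\label{C1}
In each case of Theorem~\ref{T2}, the trace of $[\SS]$ on $M_k(\G,\chi)\oplus S_k^c(\G,\chi)$ equals
\[
-[\G_1:\G]\sum_{\ss\in\SS\bmod N}\wc(\ss)\om(\ss)\sum_{t\equiv t_\ss\ (Nu)}p_{k-2}(t,n)H_m\Big(\frac{4n-t^2}{u^2}\Big)+\delta(\SS).
\]
\end{cor}

The proof is given in \S\ref{s53}. The second application is Atkin's conjecture for general double cosets.

\begin{cor}\label{C2}
Let $\G\subset\G_1$ have finite index and level dividing $N$, and put $\G^c=\G\,\G(N)$. Let $\SS=\G\ss\G$ with $\ss\in\M_n^*$ and $n\nmid N^2$. Then $[\SS]$ acts on $M_k(\G)$ as the trace map to $M_k(\G^c)$ followed by $[\G^c\ss\G^c]$. If $\G$ is not a congruence subgroup, then $|\G\backslash\SS|>|\G_1\backslash\G_1\SS|$.
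\end{cor}

\begin{proof}
By \eqref{dc} we have $\SS=\G^c\ss\G^c$. So the products $\g M$, with $\g\in\G\backslash\G^c$ and $M\in\G^c\backslash\SS$, represent $\G\backslash\SS$. Both assertions follow.
\end{proof}

\section{The general trace formula on cusp forms}\label{s3}

\subsection{Passing to a subgroup}

\begin{lemma}\label{Lsub}
Let $\G'\subset\ker\chi$ have finite index, and let $\SS_j$ be the double cosets of $\G'$ in $\SS$. Then
\[
[\G:\G']\tr([\SS],S_k(\G,\chi))=\sum_j\wc(\SS_j)\tr([\SS_j],S_k(\G')),
\]
where $[\SS_j]$ is formed with the constant function $1$. The same relation holds for $M_k$, for $S_k^c$, and for the quantities $\delta(\SS)$, $\delta(\SS_j)$.
\end{lemma}

\begin{proof}
The operator $\sum_j\wc(\SS_j)[\SS_j]$ is the map $f\mapsto\sum_{\g\in\G'\backslash\G}\chi(\g)^{-1}f|_k\g$ followed by $[\SS]$. The first map is $[\G:\G']$ times a projection onto the forms for $(\G,\chi)$. The assertion about $\delta$ follows from $\sum_{\g\in\G'\backslash\G}\chi(\g)^{-1}=[\G:\G']\delta_{\chi,\mathbf1}$.
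\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

Let $\G'$ be the subgroup fixed before the theorem, and let $h=[\G:\G']$. On passing to $\G'$, the volume is multiplied by $h/|\G\cap\{\pm1\}|$. An elliptic class splits into $h/|\stab_\G M|$ classes, and a cusp splits into $h/[\G_\aa:\G'_\aa]$ cusps with equal contributions. So the right side of \eqref{gen} also obeys the relation of Lemma~\ref{Lsub}. We may therefore assume that $\G=\G'$, that $\SS$ is one double coset, and that $\wc=1$.

Let $X$ be the compactification of $\G\backslash\mathcal H$, and let $\LL$ be the line bundle on $X$ of cusp forms of weight $k$. Then $\LL'=\Omega_X\otimes\LL^{-1}$ is the bundle of modular forms of weight $2-k$, so $h^1(\LL)=\delta_{k,2}$. If $\SS$ contains a scalar $aI$, then $\SS=a\G$ and $[\SS]=a^{k-2}$. In this case \eqref{gen} is the Riemann--Roch formula
\[
\dim S_k(\G)=\frac{k-1}{4\pi}\operatorname{vol}(\G\backslash\mathcal H)-\frac12\#\{\text{cusps}\}+\delta_{k,2}.
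\]

Suppose now that $\SS$ contains no scalar. We use the residue method of Eichler and Shimura. Let $s=\dim S_k(\G)$, and choose inequivalent points $w_0,\dots,w_s\in\mathcal H$ in general position. Then $w_j\notin\SS w_i$ for all $i,j$, and $S_k(\G)$ has a basis $f_1,\dots,f_s$ with $f_i(w_j)=\delta_{i,j}$ for $i,j\ge1$.

Put $\mathfrak d=w_1+\dots+w_s-\delta_{k,2}w_0$. A differential cannot have a single simple pole, so $\LL(-\mathfrak d)$ has no sections. Its Euler characteristic is $0$, so it has no cohomology. By the K\"unneth formula, $\mathcal F=\LL(-\mathfrak d)\boxtimes\LL'(\mathfrak d)$ has no cohomology on $X\times X$. The restriction of $\mathcal F(\mathrm{Diag})$ to the diagonal is trivial. Hence $\mathcal F(\mathrm{Diag})$ has a unique section $\K(z,w)$ with principal part $1/(z-w)$. It has weight $k$ in $z$ and weight $2-k$ in $w$, and it has the following properties.

\begin{enumerate}
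\item Its residue at $w=w_i$ is $f_i(z)$ for $i\ge1$. Indeed, near $(w_i,w_i)$ we have $\K=\frac{z-w_i}{w-w_i}\cdot\frac{v(z,w)}{z-w}$ with $v$ holomorphic and $v(z,z)=1$. So the residue is a cusp form taking the value $\delta_{i,j}$ at $w_j$ for $j\ge1$.
\item If $k=2$, its residue at $z=w_0$ is $-1$, by the residue theorem in $z$.
\item It tends to $0$ when $z$ and $w$ tend to inequivalent cusps, in the coordinates given by the $g_\aa$. When both tend to the same cusp, $\K=2\pi i\,\frac{q_z}{q_z-q_w}\,v(q_z,q_w)$, where $q_z=e^{2\pi iz}$, $v$ is holomorphic and $v(q,q)=1$.
\end{enumerate}

Consider the $\G$-invariant meromorphic differential
\[
\Theta=\sum_{M\in\G\backslash\SS}(\det M)^{k-1}j(M,w)^{-k}\K(Mw,w)\,dw .
\]
By the choice of the $w_i$, no point $(Mw,w)$ lies on two polar divisors of $\K$. The residues of $\Theta$ on $X$ are thus of four kinds.

By (1), the poles $w=w_i$ contribute $\sum_i(f_i|[\SS])(w_i)=\tr([\SS],S_k(\G))$. By (2), the poles with $Mw\in\G w_0$ contribute $-\delta_{k,2}|\SS/\G|=-\delta(\SS)$. The pairs $(w,\G M)$ with $Mw\in\G w$, taken modulo $\G$, correspond to the elliptic conjugacy classes in $\SS$. With $\lambda=\lambda_M$, each contributes
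\[
\frac{(\lambda\overline\lambda)^{k-1}\lambda^{-k}}{\overline\lambda/\lambda-1}=-\frac{\overline\lambda^{\,k-1}}{\lambda-\overline\lambda}.
\]
Finally, by (3), $\Theta$ has at most a simple pole at each cusp $\aa$, with residue
\[
\sum_{M\in\G_\aa\backslash\SS_\aa}\frac{a^{k-1}}d\lim_{w\to i\infty}\frac{q_{(aw+b)/d}}{q_{(aw+b)/d}-q_w}=\sum_{M\in\G_\aa\backslash\SS_\aa}\theta_\aa(M).
\]
Here $b/d\notin\Z$ when $a=d$, because $\SS$ contains no scalar. The residues add up to zero, which is \eqref{gen}.\qed

\section{Double cosets of finite index subgroups}\label{s4}

Recall that $\M_n^*=\G_1\sm100n\G_1$. Hence, for a normal subgroup $\G$ of $\G_1$, the inclusion \eqref{dc} holds for every $\ss\in\M_n^*$ as soon as it holds for one. Let $U(N)$ be the kernel of $\SL_2(\widehat\Z)\to\SL_2(\Z/N\Z)$.

\begin{lemma}\label{Lprin}
For all $n,N\ge1$ and $\ss\in\M_n^*$ we have
\[
\G(N)\ss\G(N)=\{M\in\M_n^*\;:\;M\equiv\ss\pmod N\}.
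\]
\end{lemma}

\begin{proof}
We may take $\ss=\sm100n$. Let $M=\sm abcd$ lie in the right side. For $p|N$, the identity
\[
M=\sm a0c{1/a}\ss\sm1{b/a}01
\]
holds over $\Z_p$, with both outer factors congruent to $1$ modulo $N$. For $p\nmid N$ we use $M\in\G_1\ss\G_1$. Thus $M=k_1\ss k_2$ with $k_1,k_2\in U(N)$. Choose $\g\in\G(N)$ congruent to $k_2$ modulo $Nn$. Then $M\g^{-1}\ss^{-1}=k_1\ss(k_2\g^{-1})\ss^{-1}$ lies in $U(N)\cap\SL_2(\Q)=\G(N)$. The other inclusion is clear.
\end{proof}

\subsection{The congruence kernel}

Let $\hG$ be the completion of $\SL_2(\Q)$ for the topology in which the finite index subgroups of $\G_1$ form a basis of neighbourhoods of $1$. It contains the profinite completion $\widehat\G_1$ as an open subgroup. There is an exact sequence
\[
1\longrightarrow C\longrightarrow\hG\xrightarrow{\ \pr\ }\SL_2(\mathbb A_f)\longrightarrow1,
\]
where $\pr$ is open, and the compact group $C$ is the intersection of the closures of the principal congruence subgroups \cite[\S2.2]{PR}. Conjugation by $\GL_2(\Q)$ extends to $\hG$ and preserves $C$. We use two known theorems.

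\begin{enumerate}
\item[(A)] Every finite index subgroup of $\SL_2(\Z[1/p])$ contains a principal congruence subgroup (Mennicke \cite{Me}, Serre \cite{Se}).
\item[(B)] Every continuous homomorphism $C\to\R/\Z$ invariant under conjugation by $\hG$ is trivial.
\end{enumerate}
Since $\SL_2(\Q)$ is perfect, the group of homomorphisms in (B) is the metaplectic kernel $M(\{\infty\},\SL_2)$ over $\Q$. It vanishes by a theorem of Moore \cite{Mo}; see \cite[\S3.4, \S4.1 and Theorem 3]{PR}.

Regard $\SL_2(\Q_p)$ as a normal subgroup of $\SL_2(\mathbb A_f)$, and let $G_p$ be its inverse image in $\hG$.

\begin{lemma}\label{Lopen}
An open subgroup $O$ of $\hG$ with $\pr(O)\supset\SL_2(\Q_p)$ contains $G_p$. The commutator subgroup of $G_p$ is dense in $G_p$.
\end{lemma}

\begin{proof}
The group $\pr(O)$ is open and contains $\SL_2(\Q_p)$. So its inverse image $OC$ contains a finite index subgroup of $\SL_2(\Z[1/p])$. As $C$ is compact, $O$ has finite index in $OC$, so $O$ also contains such a subgroup. By (A), $O$ contains a principal congruence subgroup of $\G_1$. Being closed, it contains $C$, and hence $G_p$.

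Let $V$ be the closure of $[G_p,G_p]$. It is normal in $\hG$, and it maps onto the perfect group $\SL_2(\Q_p)$. By the first part, $VW\supset G_p$ for every open subgroup $W$ of $\hG$. The intersection of these groups $VW$ is $V$.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}(a)}

The normal core of $\G$ in $\G_1$ still has level dividing $N$. So we may assume that $\G$ is normal and that $\ss=\sm100n$. Let $A$ be the closure of $\G$ in $\hG$, and let $A'=\ss A\ss^{-1}$. Both groups are open and normalized by $C$. Thus
\[
C_0=(A\cap C)(A'\cap C)
\]
is an open normal subgroup of $C$. We claim that $C_0=C$.

Let $Z$ be the group of elements of $\hG$ which normalize $C_0$ and act trivially on $C/C_0$. Since $[A,C]\subset A\cap C$ and $[A',C]\subset A'\cap C$, it contains $A$ and $A'$. In particular $Z$ is open.

Choose a prime $p$ with $v_p(n)>2\nu$, where $\nu=v_p(N)$. Write $x(s)=\sm1s01$ and $y(s)=\sm10s1$. We have $y(N)\in A$ and $x(N/n)\in A'$. So the closed group $\pr(Z)$ contains the subgroups $y(p^\nu\Z_p)$ and $x(p^{-\nu-1}\Z_p)$ of $\SL_2(\Q_p)$. It therefore contains
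\[
x(s)y(-1/s)x(s)=\sm0s{-1/s}0\qquad\text{for }s=p^{-\nu}\text{ and }s=p^{-\nu-1},
\]
and hence $\sm p00{1/p}$. Conjugating by powers of this matrix gives all of $x(\Q_p)$ and $y(\Q_p)$, which generate $\SL_2(\Q_p)$. By Lemma~\ref{Lopen}, $Z\supset G_p$. In particular $Z\supset C$, so $C/C_0$ is abelian.

Next let $g\in\hG$ be such that the $p$-component of $\pr(g)$ is trivial. For $h,h'\in G_p$ we have $[g,h]\in C$ and $[g,hh']=[g,h]\cdot h[g,h']h^{-1}$. As $G_p\subset Z$, the map $h\mapsto[g,h]$ induces a continuous homomorphism from $G_p$ to the abelian group $C/C_0$. It is trivial by Lemma~\ref{Lopen}. Taking $h\in C$, we get $g\in Z$. These elements $g$ generate $\hG$ together with $G_p$, so $Z=\hG$. By (B), the finite abelian group $C/C_0$ has no nontrivial character. This proves the claim.

We also need Wohlfahrt's theorem \cite{W} in the form $\pr(A)\supset U(N)$. To see it, note that $\pr(A)$ contains $1+N\Z_pY$ for every prime $p$ and for $Y=\sm0100$, $\sm0010$, $\sm{-1}1{-1}1$. If $p\nmid N$, these elements generate $\SL_2(\Z_p)$. If $p|N$, they generate each successive quotient of the congruence filtration of the $p$-component of $U(N)$, because the three matrices $Y$ span the integral matrices of trace zero.

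It follows that $\G(N)\subset AC$. For $\g_1,\g_2\in\G(N)$ the claim now gives
\[
\g_1\ss\g_2\ss^{-1}\in ACA'=AA'=\G A',
\]
where the last equality holds because $\G$ is dense in $A$ and $A'$ is open. Since $A'\cap\SL_2(\Q)=\ss\G\ss^{-1}$, we obtain $\g_1\ss\g_2\in\G\ss\G$. Lemma~\ref{Lprin} completes the proof.\qed

\subsection{Proof of Theorem~\ref{T3}(b)}

Let $\ss=\sm100n$, and let
\[
\Lambda=\big\{\sm abcd\in\SL_2(\Q)\;:\;a,d\in\Z,\ b\in\tfrac Nn\Z,\ c\in N\Z\big\}.
\]
This group is conjugate to $\G_0(N^2/n)$, and it contains $\G(N)$ and $\ss\G(N)\ss^{-1}$ with finite index. The genus is positive, so there is a nonzero homomorphism $\xi:\Lambda\to\Z$ vanishing on all parabolic elements. We have $\xi(\G(N))=e\Z$ with $e\ne0$. Put $\Lambda'=\xi^{-1}(2e\Z)$, and let $\G$ be the normal core in $\G_1$ of
\[
\G(N)\cap\Lambda'\cap\ss^{-1}\Lambda'\ss .
\]
Then $\G$ has finite index and level dividing $N$. The set $\G\ss\G$ lies in $\Lambda'\ss$, which does not contain $\G(N)\ss$. So \eqref{dc} fails. By normality, every double coset of $\G(N)$ in $\M_n^*$ splits into the same number $s>1$ of double cosets of $\G$.

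For the last assertion we use case (i) of Theorem~\ref{T2}, whose proof does not depend on Theorem~\ref{T3}. Let $k>2$ and $\tau_k=\tr([\M_n^*],S_k(\G_1))$. Sum both sides of \eqref{main} over the double cosets of $\G$ in $\M_n^*$. The left sides give $[\G_1:\G]\tau_k$, by Lemma~\ref{Lsub}. The right sides give $s[\G_1:\G]\tau_k$, by Theorem~\ref{T2} for $\G_1\supset\G(N)$. So it suffices to find $k>2$ with $\tau_k\ne0$. By \eqref{main} in level one, $\tau_k$ is an exponential polynomial in $k$. The coefficient of $(i\sqrt n)^k$ in it is a nonzero multiple of $H_n(4n)>0$, so such a $k$ exists.\qed

\section{Explicit trace formulas}\label{s5}

\subsection{Conjugacy classes modulo $N$}

Let $\ss$, $u$, $N'$ be as in \eqref{defT}, and write $\om=\om(\ss)$. Let $\alpha$ be the upper left entry of $\ss$. Then $\ss\equiv\alpha I\pmod u$, so $\alpha$ and $n$ are coprime to $u$. The matrix $\ss'=(\ss-\alpha I)/u$ is integral, and it is not scalar modulo any prime dividing $N'$.

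Let $R\subset(\Z/N'\Z)^\times$ be the group of determinants of units of the ring $(\Z/N'\Z)[\ss']$. It contains the squares. The classification underlying the next lemma can also be found in \cite{J}.

\begin{lemma}\label{Lconj}
\emph{(a)} If $t\equiv t_\ss\pmod{Nu}$, then $(t^2-4n)/u^2$ is an integer congruent to $0$ or $1$ modulo $4$.

\emph{(b)} A matrix $M\in\M_n$ is conjugate to $\ss$ under $\GL_2(\Z/N\Z)$ if and only if $(G_M,N)=u$ and $\tr M\equiv t_\ss\pmod{Nu}$. This conjugacy class has $1/\om$ elements.

\emph{(c)} For such $M$, the proportion of $g\in\SL_2(\Z/N\Z)$ with $gMg^{-1}\equiv\ss$ is $\om\sum_\eta\eta(r_\ss r_M)$, where $\eta$ runs over the characters of $(\Z/N'\Z)^\times/R$.
\end{lemma}

\begin{proof}
Let $M\in\M_n$ have trace $t$, and put $M'=(M-\alpha I)/u$. Then
\[
\tr M'=\tr\ss'+\frac{t-t_\ss}u,\qquad \det M'=\det\ss'-\frac{\alpha(t-t_\ss)}{u^2}.
\]
Since $(\alpha,u)=1$, we have $t\equiv t_\ss\pmod{Nu}$ if and only if the characteristic polynomial of $M'$ is integral and congruent to that of $\ss'$ modulo $N'$. Its discriminant is $(t^2-4n)/u^2$, which proves (a).

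The number $(G_M,N)$ is the largest divisor of $N$ modulo which $M$ is scalar. If $M$ is conjugate to $\ss$, it equals $u$, and $M'$ is integral and conjugate to $\ss'$ modulo $N'$. So the conditions in (b) are necessary.

Conversely, assume these conditions. Then $M'$ differs from an integral matrix by a rational scalar. Its eigenvalues are algebraic integers, so $M'$ is integral. Now $M'$ and $\ss'$ are not scalar modulo any prime dividing $N'$, so each has a cyclic vector modulo $N'$. They are therefore conjugate modulo $N'$ to the same companion matrix, and $M$ is conjugate to $\ss$ modulo $N$. The centralizer of $\ss'$ in $\GL_2(\Z/N'\Z)$ is the unit group of $(\Z/N'\Z)[\ss']$. It has order $N'^2\prod_{p|N'}(1-1/p)(1-\epsilon_p/p)$, hence index $1/\om$. This proves (b).

For (c), note that $Q_\ss(v)/u=\det(v,\ss'v)$. This is a unit modulo $N'$ exactly when $v$ is cyclic, and the centralizer permutes the cyclic vectors transitively. So the possible values of $r_\ss$ form one coset of $R$. Conjugation by $g$ multiplies this coset by $\det g$. Hence the class in (b) splits into $[(\Z/N'\Z)^\times:R]$ classes of equal size under $\SL_2(\Z/N\Z)$, distinguished by the coset $r_MR$. Orthogonality of the quadratic characters $\eta$ gives (c).
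\end{proof}

Let $\SS_\ss$ be the set of matrices congruent to $\ss$ modulo $N$, taken in $\M_n^*$ when $m=nN'$ and in $\M_n$ when $m=N'$. For $M\in\M_n$, let $P(M)$ be the proportion of $g\in\G(N)\backslash\G_1$ with $gMg^{-1}\in\SS_\ss$. The matrix $M$ is primitive if and only if $(G_M,n)=1$. Since $(u,n)=1$, Lemma~\ref{Lconj} gives in both cases
\begin{equation}\label{P}
P(M)=\begin{cases}
\om\sum_\eta\eta(r_\ss r_M)&\text{if }\tr M\equiv t_\ss\ (Nu),\ \ u|G_M,\ \ (G_M/u,m)=1,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{Proof of Theorem~\ref{T2}}

In each case of the theorem, $\SS$ is a disjoint union of sets $\SS_\ss$ on which $\wc$ is constant. This follows from Lemma~\ref{Lprin} in case (i), and from Theorem~\ref{T3}(a) applied to $\ker\chi$ in case (ii). For $m=N'$ it is the hypothesis.

Put $L=3N$. We apply Lemma~\ref{Lsub} to $\ker\chi\cap\G(L)$, viewed as a subgroup of $\G$ and of $\G(L)$. This reduces the theorem to the identity
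\begin{equation}\label{goal}
\frac{\tr([\SS_\ss],S_k(\G(L)))-\delta_{k,2}|\G(L)\backslash\SS_\ss|}{[\G_1:\G(L)]}=\T(\ss;m).
\end{equation}
We use Theorem~\ref{T1} with $\G=\G'=\G(L)$, and divide each term by $[\G_1:\G(L)]$.

\subsubsection{Scalar terms}
The volume is $\frac\pi6[\G_1:\G(L)]$, so these terms give $\frac{k-1}{24}\sum_{a^2=n}a^{k-2}P(aI)$. By \eqref{P}, $P(aI)$ vanishes unless $m=1$ and $2a\equiv t_\ss\pmod{Nu}$, and then $P(aI)=\om=1$. We have $H_m(0)=-\delta_{m,1}/12$ and $p_{k-2}(2a,a^2)=(k-1)a^{k-2}$. So we obtain the terms with $t^2=4n$ in the first line of \eqref{defT}.

\subsubsection{Elliptic terms}
Grouping the classes under $\G(L)$ into classes under $\G_1$, we get
\begin{equation}\label{ell}
\sum_M\frac{P(M)}{|\stab_{\G_1}M|}\cdot\frac{\overline\lambda_M^{\,k-1}}{\lambda_M-\overline\lambda_M},
\end{equation}
summed over the elliptic $\G_1$-conjugacy classes in $\M_n$. Fix $t\equiv t_\ss\pmod{Nu}$ with $t^2<4n$. By Lemma~\ref{Lconj}(a) we can write $t^2-4n=Du^2F^2$, with $D<0$ fundamental and $F\ge1$. Put $\rho=(t+uF\sqrt D)/2$.

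The classes of trace $t$ satisfying the conditions in \eqref{P} are given by $Q_M=\pm ufQ$. Here $f|F$, $(f,m)=1$, and $Q$ runs over the classes of primitive positive definite forms of discriminant $D(F/f)^2$. We have $\lambda_M=\rho$ for the upper sign and $\lambda_M=\overline\rho$ for the lower sign. Hence
\[
\frac{\overline\lambda_M^{\,k-1}}{\lambda_M-\overline\lambda_M}=-\frac12p_{k-2}(t,n)\pm\frac{\rho^{k-1}+\overline\rho^{\,k-1}}{2uF\sqrt D}.
\]
Also $r_M=\pm f\,r(Q)$, where $r(Q)$ is a value of $Q$ coprime to $N'$.

Let $\mathcal O$ be the order of discriminant $D(F/f)^2$. The ring $\Z[M']$ from the proof of Lemma~\ref{Lconj} has index $f$ in $\mathcal O$, and $(f,N')=1$. So $R$ is the group of norms of units of $\mathcal O/N'\mathcal O$. Thus $Q\mapsto\eta(r(Q))$ is the character $\mathfrak b\mapsto\eta(\mathrm N\mathfrak b)$ of the class group of $\mathcal O$, and its sum over $Q$ vanishes unless it is trivial.

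If this character is trivial, then $\eta(p)=1$ for almost all primes $p$ with $\psi_D(p)=1$. By Dirichlet's theorem, either $\eta=\mathbf1$, or $D|N'$ and $\eta=\psi_D$. Conversely, these characters are trivial on $R$ and on norms of ideals coprime to $N'$.

Let $h_0(D(F/f)^2)$ be the class number of $\mathcal O$ divided by $|\mathcal O^\times|/2$. Let $\kappa=1$ if $D|N'$, and $\kappa=0$ otherwise. We have $|\stab_{\G_1}M|=|\mathcal O^\times|$ and $\psi_D(-1)=-1$. Summing over $Q$ and over the sign, the terms of trace $t$ in \eqref{ell} give
\begin{equation}\label{ell2}
\om\sum_{\substack{f|F\\(f,m)=1}}h_0\Big(\frac{DF^2}{f^2}\Big)\Big(-\frac12p_{k-2}(t,n)+\kappa\,\psi_D(fr_\ss)\frac{\rho^{k-1}+\overline\rho^{\,k-1}}{2uF\sqrt D}\Big).
\end{equation}

The two sums over $f$ are
\[
\sum_fh_0\Big(\frac{DF^2}{f^2}\Big)=H_m(|D|F^2),\qquad
\sum_f\psi_D(f)h_0\Big(\frac{DF^2}{f^2}\Big)=H(|D|)\,F\,E_{m,D}(F).
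\]
The first holds because both sides count forms with content coprime to $m$. For the second, the class number formula for orders reads $\sum_{g\ge1}h_0(Dg^2)g^{-s}=H(|D|)\zeta(s-1)/L(s,\psi_D)$. Multiplying by $\sum_{(f,m)=1}\psi_D(f)f^{-s}$ gives $H(|D|)\zeta(s-1)\prod_{p|m}(1-\psi_D(p)p^{-s})$, and we compare coefficients.

Therefore \eqref{ell2}, summed over $t$, gives the terms with $t^2<4n$ in the first line of \eqref{defT} and the terms with $F\ne0$ in the third.

\subsubsection{Cusp terms}
Each cusp of $\G(L)$ is represented by $g\infty$ for exactly $2L$ elements $g\in\G(L)\backslash\G_1$. Put $M_b=\sm ab0d$, and let $\varepsilon(a,d)$ be $1$, $\frac12$ or $0$ according as $|a|<|d|$, $a=d$ or $|a|>|d|$. The cusps contribute
\begin{equation}\label{cusp}
-\frac1{2L}\sum_{ad=n}\varepsilon(a,d)\frac{a^{k-1}}d\sum_{b\bmod Ld}P(M_b)
+\frac i{4L}\sum_{\substack{ad=n\\a=d}}a^{k-2}\sum_{b\bmod La}P(M_b)\cot\frac{\pi b}{La}.
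\end{equation}
Only pairs with $a+d\equiv t_\ss\pmod{Nu}$ occur. For them $F=(a-d)/u$ is an integer, by Lemma~\ref{Lconj}(a).

The remaining conditions in \eqref{P} are $u|b$ and $(b/u,F,m)=1$. They hold on a set of $b$ of density $E_{m,1}(F)/u$. Multiplying $b$ by an integer $x$ coprime to $Ln$ preserves these conditions and multiplies $r_{M_b}$ by $x$. So the nontrivial characters $\eta$ cancel, and
\begin{equation}\label{mean}
\frac1{L|d|}\sum_{b\bmod Ld}P(M_b)=\frac\om uE_{m,1}\Big(\frac{a-d}u\Big).
\end{equation}
After symmetrizing in $a$ and $d$, the first sum in \eqref{cusp} gives the second line of \eqref{defT}.

Now let $a=d$. The partial fraction expansion of the cotangent gives
\[
\sum_{b\bmod La}P(M_b)\cot\frac{\pi b}{La}=\frac{La}\pi\sum_{b\ge1}\frac{P(M_b)-P(M_{-b})}b .
\]
In this case $(\Z/N'\Z)[\ss']\simeq(\Z/N'\Z)[x]/(x^2)$, so $R$ is the group of squares. The odd characters $\eta$ are then the $\psi_D$ with $D<0$ and $D|N'$. Only $b=uf$ with $(f,m)=1$ contribute, and $r_{M_b}=-f$. Hence
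\[
P(M_b)-P(M_{-b})=-2\om\sum_{D<0,\ D|N'}\psi_D(r_\ss f).
\]
By Dirichlet's class number formula,
\[
\sum_{f\ge1,\ (f,m)=1}\frac{\psi_D(f)}f=\frac{\pi H(|D|)}{\sqrt{|D|}}E_{m,D}(0).
\]
So the term of index $a$ in the second sum of \eqref{cusp} equals
\[
\frac\om{2u}\sum_{D<0,\ D|N'}\frac{\psi_D(r_\ss)H(|D|)}{\sqrt D}\,a^{k-1}E_{m,D}(0).
\]
These are the terms with $F=0$ in the third line of \eqref{defT}. This proves \eqref{goal}, and with it Theorem~\ref{T2}.\qed

\subsection{Proof of Corollary~\ref{C1}}\label{s53}

As before, it is enough to treat $\G(L)$ and $\SS_\ss$. The trace on $S_k^c$ is the complex conjugate of the trace on $S_k$. The first two lines of \eqref{defT} are real and the third is purely imaginary. So in the sum of these two traces the first two lines are doubled and the third cancels.

No double coset of $\G(L)$ meets its negative. By \cite[Theorem 3.5(a) and its proof]{P2}, the trace on Eisenstein series is therefore
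\[
\sum_\aa\ \sum_{M\in\G(L)_\aa\backslash(\SS_\ss)_\aa}\frac{a^{k-1}}d-\delta_{k,2}|\G(L)\backslash\SS_\ss| .
\]
We evaluate the double sum by \eqref{mean}, divide by $[\G_1:\G(L)]$, and add the contribution of the doubled second line of \eqref{defT}. The result is
\[
\frac\om{2u}\sum_{\substack{ad=n,\ |a|>|d|\\ a+d\equiv t_\ss\ (Nu)}}p_{k-2}(a+d,n)\,|a-d|\,E_{m,1}\Big(\frac{a-d}u\Big).
\]
For $F>0$ we have $H_m(-F^2)=-\frac F2E_{m,1}(F)$. So these are the terms with $t^2>4n$ in the corollary.\qed

\subsection{Proof of Theorem~\ref{T4}}

The operator $T_n$ belongs to the set $\Delta_n$ of $\sm abcd\in\M_n$ with $N|c$ and $(a,N)=1$, weighted by $\chi(a)$. Multiplying by $w_\ell$ and by $w_\ell^{-1}$, one finds as in \cite[\S4.2]{P2} that $\ell^{k/2-1}T_n\circ W_\ell$ has the same trace as $[\SS]$, where
\[
\SS=\Delta_nw_\ell=\big\{\sm abcd\in\M_{\ell n}\;:\;N|c,\ \ell|a,\ \ell|d,\ (a,\ell')=(b,\ell)=1\big\}
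\]
and $\wc\sm abcd=\chi_\ell(b)\chi'(a)$. Theorem~\ref{T2} applies with $m=N/u$, and $|\G_0(N)\backslash\SS|=\sum_{d|n,(d,N)=1}n/d$. Every $\ss\in\SS$ has $u|\ell'$ and $\ell|t_\ss$.

Fix $u|\ell'$ and a multiple $t$ of $\ell$. Let $D_0$ be $1$, or a negative fundamental discriminant which occurs with $t$ and $u$ in the third line of \eqref{defT}. We claim that
\begin{equation}\label{key}
\vp_1(N)\sum_{\substack{\ss\in\SS\bmod N\\ (G_\ss,N)=u,\ t_\ss\equiv t\ (Nu)}}\wc(\ss)\om(\ss)\psi_{D_0}(r_\ss)=\delta_{D_0,D}\,\psi_D(-u)\,B(u,t).
\end{equation}
Both sides vanish unless $(t^2-4\ell n)/u^2$ is an integer congruent to $0$ or $1$ modulo $4$. In that case choose $M\in\M_{\ell n}$ with trace $t$ and $G_M=u$, and let $\Omega$ be its conjugacy class under $\GL_2(\Z/N\Z)$.

Every element of $\Omega$ lifts to $\M_{\ell n}$. Indeed, write $M=\g M_0\g'$ with $\g,\g'\in\G_1$ and $M_0$ diagonal, and for $h\in\GL_2(\Z/N\Z)$ put $h_0=\sm{\det h}001$. Then $hMh^{-1}=(h\g h_0^{-1})M_0(h_0\g'h^{-1})$, and both outer factors lift to $\G_1$.

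By Lemma~\ref{Lconj}(b), the left side of \eqref{key} is therefore $\vp_1(N)$ times the mean over $Y\in\Omega$ of $\wc(Y)\psi_{D_0}(r_Y)$, with $\wc$ extended by zero. Write $\psi_{D_0}=\psi\psi'$, with moduli $\ell$ and $\ell'/u$. The mean factors by the Chinese remainder theorem.

Modulo $\ell$, the class $\Omega$ consists of the $\vp(\ell)\vp_1(\ell)$ conjugates of $\sm0100$. The function $\wc$ is supported on the matrices $Y=\sm0b00$ with $b$ a unit, and for these $r_Y=-b/u$. So the factor at $\ell$ is
\[
\frac1{\vp(\ell)}\sum_{b\in(\Z/\ell\Z)^\times}\chi_\ell(b)\psi(-b/u)=\delta_{\psi,\chi_\ell}\,\psi(-u).
\]

Modulo $\ell'$, conjugation by $\sm x001$ preserves $\wc$ and multiplies $r_Y$ by $x$. So the factor at $\ell'$ vanishes unless $\psi'=\mathbf1$. In that case the mean may be taken over the class of $M$ under $\SL_2(\Z/\ell'\Z)$. The factor is then the sum of $\chi'(a)$ over those $g\in\G_0(\ell')\backslash\G_1$ for which $gMg^{-1}\equiv\sm a*0*\pmod{\ell'}$. By Oesterl\'e's lemma \cite[Lemma 4.1]{P2}, this sum equals $B(u,t)$. This proves \eqref{key}.

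Now insert \eqref{key} in \eqref{main}. The first two lines of \eqref{defT} correspond to $D_0=1$, so they survive only when $D=1$. In the second line we pair $(a,d)$ with $(-a,-d)$, using $B(u,-t)=(-1)^kB(u,t)$. The third line survives only when $D<0$, and then $\psi_D(-u)=-\psi_D(u)$. This gives the three formulas.

Finally, $S_k(\G_1(N))$ is the direct sum of the spaces $S_k(N,\chi)$. The operator $T_n\circ W_\ell$ sends each summand with $\chi_\ell^2\ne\mathbf1$ into a different summand, so these do not contribute to the trace.\qed

\end{document}
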